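\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\vp}{\mathsf v_p}
\newcommand{\nn}{\mathsf n}
\newcommand{\cc}{\mathsf c}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Optimal Chevalley-Warning and Ax-Katz Theorems for Boxes]{Optimal Chevalley-Warning and Ax-Katz Theorems for Arbitrary Residue Systems in $p$-adic Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11T06, 11D79, 11G25, 11B75}
\keywords{Chevalley-Warning Theorem, Ax-Katz Theorem, Prime Power Moduli, Group Ring, Zero-Sum}

\begin{abstract}
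Let $R$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field of order $q=p^h$. We count, with polynomial weights, the solutions of congruences $f_i\equiv 0\bmod \pi^{m_i}$ in a product of $n$ complete systems of residues modulo $\pi$. For $R=\Z_p$, Grynkiewicz gave a bound on $n$ that forces this count to be divisible by $p^m$. Cao and Wan showed that its analogue over the unramified ring $\Z_q$ is false, and recovered it for boxes close to the Teichm\"uller box. We determine the optimal bound for every $R$ and all degrees, moduli and weight degrees, with no hypothesis on the residue systems, by a finite formula. From it we derive a closed bound that extends Grynkiewicz's theorem to every $R$. Without weights, the closed bound is optimal whenever $m\equiv 1\bmod h$. Over $\Z$, we characterize when Grynkiewicz's weighted bound is optimal and lower it to the optimal value otherwise. We also obtain a sharp theorem over function fields, which contains the Ax-Katz Theorem for $\F_q$.
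\end{abstract}

\maketitle

\section{Introduction and Notation}

\subsection{Basic Notation}
Throughout, $p$ is a prime and $R$ is the ring of integers of a finite extension $K$ of $\Q_p$, with uniformizer $\pi$, ramification index $e$ and residue field $\F_q$. We put
$$q=p^h\quad\mbox{and}\quad H=h(p-1).$$
The ring of integers of the maximal unramified subfield of $K$ is $\Z_q$, and $\T=\{z\in\Z_q:\,z^q=z\}$ is the set of Teichm\"uller representatives. Intervals consist of integers, $\N_0=\{0,1,\ldots\}$, $x^+=\max\{x,0\}$ and $0^0=1$.

A \emph{box} is a product $\mathcal B=\mathcal I_1\times\ldots\times\mathcal I_n$ of complete systems of residues $\mathcal I_j\subseteq R$ modulo $\pi$. Fix a $\Z_p$-basis $\gamma_1,\ldots,\gamma_{eh}$ of $R$. A \emph{weight} of degree at most $t$ is a map $w:R\to R$ given by a polynomial over $K$, of total degree at most $t$, in the coordinates of $x=\sum x_j\gamma_j$. For example, any $w\in K[X]$ with $w(R)\subseteq R$ is a weight. By Newton expansion, the weights of degree at most $t$ are the $R$-linear combinations of the maps
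$$\binom{x}{\tau}=\prod_j\binom{x_j}{\tau_j},\quad\mbox{where $\tau\in\N_0^{eh}$ and $|\tau|=\textstyle\sum_j\tau_j\leq t$.}$$

We fix integers $s\geq 1$ and $d_i\geq 1$, $m_i\geq 0$, $t_i\geq 0$ for $i\in[1,s]$. A \emph{system} in $n\geq 1$ variables consists of a box $\mathcal B\subseteq R^n$, polynomials $f_i\in R[X_1,\ldots,X_n]$ of degree at most $d_i$, and weights $w_i$ of degree at most $t_i$. To it we attach
$$V=\{\mathbf a\in\mathcal B:\;f_i(\mathbf a)\equiv 0\bmod \pi^{m_i}\mbox{ for all $i$}\}\quad\mbox{and}\quad N=\sum_{\mathbf a\in V}\prod_{i=1}^s w_i\Big(\frac{f_i(\mathbf a)}{\pi^{m_i}}\Big).$$
For $m\geq 1$, let $\nn(m)$ be the least nonnegative integer such that $N\equiv 0\bmod p^m$ for every system in $n>\nn(m)$ variables. When all $t_i=0$, this is a statement about $|V|$.

Note that $N$ is linear in each $w_i$, and that its class modulo $p^m$ is unchanged by small $p$-adic perturbations of the data. So, for $R=\Z_p$, the value of $\nn(m)$ stays the same if we only allow $\mathcal I_j\subseteq\Z$, integer polynomials $f_i$ of degree exactly $d_i$, and integer valued $w_i\in\Q[X]$ of degree exactly $t_i$. Congruences modulo powers of a prime ideal in a number field are covered by passing to the completion.

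\subsection{Introduction}
When all $m_i=1$, the choice of box is irrelevant and $V$ is the zero set of $s$ polynomials over $\F_q$. The Chevalley-Warning Theorem says that $p$ divides $|V|$ once $n>\sum d_i$. Ax \cite{Ax} and Katz \cite{Katz} strengthened this as follows.

\begin{theorem}[Ax-Katz Theorem]\label{thm-AK}
Let all $m_i=1$ and let $b\geq 1$. If $n>(b-1)\max_i d_i+\sum_i d_i$, then $|V|\equiv 0\bmod q^b$.
\end{theorem}

For higher moduli, $|V|$ depends on the box. Over $\Z$, Sun \cite{Sun} used the method of Wilson \cite{Wilson} to treat the box $[0,p-1]^n$, and introduced the weights. Grynkiewicz \cite[Theorem 1.3]{Gr} extended the result to all boxes, and applied this freedom to zero-sum problems in finite abelian $p$-groups. Below, $\varphi$ is Euler's function.

\begin{theorem}[Grynkiewicz]\label{thm-Gr}
Let $R=\Z_p$. Then $N\equiv 0\bmod p^m$ whenever
$$n>(m-1)\max_{i}\Big\{1,\;\frac{\varphi(p^{m_i})}{p-1}d_i\Big\}+\sum_{i=1}^s\frac{(t_i+1)p^{m_i}-1}{p-1}d_i.$$
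\end{theorem}

This contains Theorem \ref{thm-AK} only for $q=p$. Seeking a common generalization, Cao and Wan \cite{CW} used Witt vectors to prove the next result.

\begin{theorem}[Cao-Wan]\label{thm-CW}
Let $R=\Z_q$, let $\mathcal B=\T^n$, let all $m_i\geq 1$ and let $b\geq 1$. If $n>(b-1)\max_i\{p^{m_i-1}d_i\}+\sum_i\frac{p^{m_i}-1}{p-1}d_i$, then $|V|\equiv 0\bmod q^b$.
\end{theorem}

They also allowed low degree perturbations of $\T^n$, which need not be products, and gave examples showing that the theorem is false for general boxes. The later work of Li and Cao \cite{LC} again assumes closeness to the Teichm\"uller box. For arbitrary residue systems in a number field, there is an existence theorem stated by Brink \cite{Brink} and proved in \cite[Section 3]{CFS}: if $n>\sum_i\frac{q^{m_i}-1}{q-1}d_i$, then $|V|\neq 1$.

Two questions thus remain. What is the correct form of Theorem \ref{thm-Gr} over a general ring $R$? And is Theorem \ref{thm-Gr} itself optimal? We answer both by determining $\nn(m)$. We state a closed bound first. For $d\geq 1$ and $\ell\geq 0$, set
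\be\label{delta}\varepsilon_\ell(d)=d+(H-1)\min\{d,\ell\}\quad\mbox{and}\quad \delta_\ell(d)=\max_{0\leq j\leq \ell/e}p^j\varepsilon_{\ell-je}(d).\ee
With the convention $\delta_{-1}(d)=1$, put
$$\Sigma=\sum_{i=1}^s\Big(\sum_{\ell=0}^{m_i-1}\delta_\ell(d_i)+\frac{t_i}{pH}\,\delta_{m_i+2e-1}(d_i)\Big)\quad\mbox{and}\quad\Delta=\max_i\delta_{m_i-1}(d_i).$$

\begin{theorem}\label{thm-main}
Let $\lambda=\Delta/h$ if all $t_i=0$, and let $\lambda=\max\{e,\Delta/h\}$ otherwise. Then every system with
$$n>(m-1)\lambda+\Sigma$$
satisfies $N\equiv 0\bmod p^m$. If all $m_i\geq 1$, then $\nn(m)=(m-1)\lambda+\Sigma$ in each of the following cases:
\begin{enumerate}[(i)]
\item all $t_i=0$ and $m\equiv 1\bmod h$;
\item all $t_i=0$, all $d_i=1$ and some $m_i\geq 2$;
\item $m=1$ and $H$ divides every $t_i$.
\end{enumerate}
\end{theorem}

For $R=\Z_q$, we have
$$\delta_0(d)=d\quad\mbox{and}\quad\delta_\ell(d)=p^{\ell-1}\max\{pd,\;d+H-1\}\quad\mbox{for $\ell\geq 1$}.$$
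Hence $\delta_\ell(d)=p^\ell d$ whenever $d\geq h$, and taking $h=1$ gives Theorem \ref{thm-Gr}. Case (i) also locates the failure found by Cao and Wan. The condition $n>\sum_i\frac{p^{m_i}-1}{p-1}d_i$ forces $p$ to divide $|V|$ for all boxes over $\Z_q$ if and only if $(p-1)(h-d_i)\leq 1$ for every $i$ with $m_i\geq 2$. For $R\neq\Z_p$ and $\ell\geq 1$, we have $\delta_\ell(d)<q^\ell d$, because $\varepsilon_\ell(d)\leq Hd<qd$. So, for complete residue systems, Theorem \ref{thm-main} also improves both the hypothesis and the conclusion of Brink's theorem.

We now describe the exact value of $\nn(m)$. Let $C=\Z/h\Z$, and take variables $U_{i,\ell,r}$ for $i\in[1,s]$, $\ell\in\N_0$ and $r\in C$. Let $\Lambda$ be the commutative $\Z_q$-algebra they generate, subject to
\be\label{rel}U_{i,\ell+e,r+1}=U_{i,\ell,r}^p+pU_{i,\ell,r+1}\ee
and, for each $i$, to the vanishing of all products of $t_i+1$ variables $U_{i,\ell,r}$ with $\ell\geq m_i$. For a monomial $M$ in these variables, let $\vp(M)=\sup\{\nu:\,M\in p^\nu\Lambda\}$. Lemma \ref{lem-basis} gives a rewriting procedure, using only integer arithmetic, that computes $\vp(M)$. For $\rho\in C$, define $\cc_\rho$ on monomials by $\cc_\rho(MM')=\cc_\rho(M)+\cc_\rho(M')$ and
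$$\cc_\rho(U_{i,\ell,\rho+j})=\min\{d_i,\ell\}+\frac{p^j}{q-1}(d_i-\ell)^+\quad\mbox{for $j\in[0,h-1]$}.$$
Finally, let $\cc(M)=\min_{\rho\in C}\lfloor\cc_\rho(M)\rfloor$.

\begin{theorem}[Exact Formula]\label{thm-exact}
Let $m\geq 1$. Only finitely many monomials $M$ have $\vp(M)<m$, and
$$\nn(m)=\max_{\vp(M)<m}\Big(\cc(M)+\Big\lfloor\frac{m-1-\vp(M)}{h}\Big\rfloor\Big).$$
For every $n\in[1,\nn(m)]$, some system in $n$ variables has $N\not\equiv 0\bmod p^m$.
\end{theorem}

Theorem \ref{thm-main} is one consequence of this formula, and we give three more. The first concerns the integers, where Theorem \ref{thm-Gr} turns out not to be optimal in general. Let $F_0=X$ and $F_{j+1}=F_j^p+pF_j$. Expand $F_{m_i}^{-t_i-1}$ in $\Z[[X^{-1}]]$, and let $\kappa_i(\mu)$ be the largest $k$ for which the coefficient of $X^{-k-1}$ is not divisible by $p^{\mu+1}$. We will see that this maximum exists.

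\begin{theorem}\label{thm-Z}
Let $R=\Z_p$, so that $\Sigma=\sum_i\frac{(t_i+1)p^{m_i}-1}{p-1}d_i$. Then
$$\nn(m)=\max\Big\{\Big\lfloor\mu_0+\sum_{i=1}^s\frac{\kappa_i(\mu_i)}{p-1}d_i\Big\rfloor:\;\mu_i\in\N_0,\;\mu_0+\ldots+\mu_s=m-1\Big\}.$$
Moreover, the following hold.
\begin{enumerate}[(i)]
\item If $m_i=1$, then $\kappa_i(\mu)=(t_i+1)p-1+(p-1)\mu^*$, where $\mu^*$ is the largest $\nu\geq 0$ such that $p^{\mu+1}\nmid p^\nu\binom{t_i+\nu}{\nu}$.
\item If $p^{m-1}$ divides every $t_i+1$, then $\nn(m)=m-1+\lfloor\Sigma\rfloor$.
\item Suppose all $m_i\geq 1$ and $\Delta=\max_i\{p^{m_i-1}d_i\}>1$, and let $I=\{i:\,p^{m_i-1}d_i=\Delta\}$. Then Theorem \ref{thm-Gr} is optimal if and only if $m-1=\sum_{i\in I}\mu_i$ for some $\mu_i\in\N_0$ with $p\nmid\binom{t_i+\mu_i}{\mu_i}$.
\end{enumerate}
\end{theorem}

In case (ii), the factor $\Delta$ that multiplies $m-1$ in Theorem \ref{thm-Gr} disappears altogether. For example, if $f$ is an integer polynomial of degree $d$, then the sum of the even values of $f$ on $\{0,1\}^n$ is divisible by $8$ once $n>3d+1$, whereas Theorem \ref{thm-Gr} requires $n>4d$. The binomial coefficient in (iii) has appeared before. Sun and Wan \cite[Theorem 1.5]{SW} showed that it governs the sharpness of Wan's one variable congruence \cite{Wan}, on which the proof of Theorem \ref{thm-Gr} rests.

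The next consequence concerns moduli dividing $p$. Since $R/\pi^e\cong\F_q[T]/(T^e)$ and $e$ is arbitrary, it covers all prime power moduli in global function fields.

\begin{theorem}\label{thm-ff}
Suppose $t_i=0$ and $1\leq m_i\leq e$ for all $i$. Let $d=\max_i d_i$ and $c=\max_i\min\{d_i,m_i-1\}$. Then
$$\nn(m)\leq (p-1)c(m-1)+(d-c)\Big\lfloor\frac{m-1}{h}\Big\rfloor+\sum_{i=1}^s\sum_{\ell=0}^{m_i-1}\varepsilon_\ell(d_i).$$
Equality holds if one index $i$ attains both maxima, and in particular if the $m_i$ are all equal.
\end{theorem}

Taking all $m_i=1$ and $m=bh$ gives Theorem \ref{thm-AK}. In that theorem, divisibility is gained a full factor $q$ at a time. Our last result measures how much of this survives for arbitrary boxes over $\Z_q$.

\begin{theorem}\label{thm-Zq}
Let $R=\Z_q$, $s=1$, $t_1=0$, $m_1\geq 2$ and $d_1\geq h$, so that $\Sigma=\frac{p^{m_1}-1}{p-1}d_1$ and $\Delta=p^{m_1-1}d_1$. Write $m-1=bh+a$ with $a\in[0,h-1]$. Then
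$$0\leq \Sigma+b\Delta+ap^{m_1-1}-\nn(m)\leq\Big\lceil\frac{p^{m_1-1}}{p-1}\Big\rceil.$$
\end{theorem}

In this setting, the conclusion of Theorem \ref{thm-CW} therefore holds for every box if we have $(h-1)p^{m_1-1}$ more variables, a number independent of the degree and of the power of $q$. For $h\geq 3$, some extra variables are always needed. We have not reduced the maximum in Theorem \ref{thm-exact} to a closed expression for all parameters, and we do not treat the non-product sets considered in \cite{CW}.

The main step of the proof, Proposition \ref{prop-ideal}, considers the value distributions of all polynomial maps on all boxes. It shows that they generate a monomial ideal in a completed group ring. The required coordinates are built by the successive approximation method of Lubin and Tate \cite{LT}. Proving sharpness by varying the coefficients so as to isolate one term is an idea found in \cite{MSCK} and \cite{DKatz}.

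\subsection{Additional Notation}
For $\mathbf y=(y_r)\in\Q^C$ and $\rho\in C$, let
$$Z_\rho(\mathbf y)=\frac1{q-1}\sum_{j=0}^{h-1}p^jy_{\rho+j}.$$
Then $pZ_{r+1}(\mathbf y)-Z_r(\mathbf y)=y_r$. Thus the linear map $(Z_r)_{r\in C}$ is invertible, and
\be\label{Zinv}Z_r(\mathbf y)=\beta_r\mbox{ for all $r$}\quad\Longleftrightarrow\quad y_r=p\beta_{r+1}-\beta_r\mbox{ for all $r$}.\ee
A \emph{carry} at $r$ subtracts $p$ from $y_r$ and then adds $1$ to $y_{r+1}$. By \eqref{Zinv}, it lowers $Z_{r+1}$ by $1$ and fixes the other $Z_\rho$. For $M=\prod U_{i,\ell,r}^{k_{i,\ell,r}}$, put
$$\alpha(M)=\sum_{i,\ell,r}k_{i,\ell,r}\min\{d_i,\ell\}\quad\mbox{and}\quad y_r(M)=\sum_{i,\ell}k_{i,\ell,r}(d_i-\ell)^+.$$
Then
\be\label{cavg}\cc_\rho(M)=\alpha(M)+Z_\rho(\mathbf y(M))\quad\mbox{and}\quad\frac1h\sum_{\rho\in C}\cc_\rho(M)=\frac1H\sum_{i,\ell,r}k_{i,\ell,r}\,\varepsilon_\ell(d_i).\ee
For $z\in\T$, the power $z^{p^r}$ depends only on $r\in C$. So does the class of $p^r$ modulo $q-1$.

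For a free $\Z_p$-module $G$ of finite rank, let $\Z_q[[G]]=\varprojlim\Z_q[G/p^jG]$ be the completed group ring, and write $[x]$ for the element corresponding to $x\in G$. We use the following standard facts. If $g_1,\ldots,g_k$ is a basis of $G$, then $\Z_q[[G]]$ is the power series ring over $\Z_q$ in the $Y_j=[g_j]-1$, with $[\sum x_jg_j]=\prod(1+Y_j)^{x_j}$. It is a complete Noetherian local ring, so its ideals are closed. The $\Z_q$-span of the elements $[x]$ is dense. Homomorphisms of $\Z_p$-modules induce continuous $\Z_q$-algebra homomorphisms, and we write $z_*$ for the one induced by multiplication by $z$.

\section{Proof of the Exact Formula}

We start by choosing coordinates adapted to multiplication by $p$ and by the elements of $\T$.

\begin{lemma}\label{lem-coord}
The ring $\Z_q[[\Z_q]]$ is the power series ring over $\Z_q$ in elements $u_r$, for $r\in C$, which lie in the augmentation ideal and satisfy
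$$z_*u_r=z^{p^r}u_r\quad\mbox{for $z\in\T$},\quad\mbox{and}\quad p_*u_{r+1}=u_r^p+pu_{r+1}.$$
\end{lemma}

\begin{proof}
Let $I=(Y_1,\ldots,Y_h)$ be the augmentation ideal. Let the Frobenius automorphism $\sigma$ of $\Z_q$ act on coefficients. It commutes with every $z_*$. As $p_*Y_j=(1+Y_j)^p-1$, the map $p_*$ acts on $I^k/I^{k+1}$ as multiplication by $p^k$, and $p_*\sigma u\equiv u^p\bmod p$ for every $u$. Hence, for $u\in I$, the error
$$E(u)=p_*\sigma u-u^p-p\,\sigma u$$
lies in $I^2$ and is divisible by $p$.

Begin with $u=\sum_{x\in\T\setminus\{0\}}x^{-1}([x]-1)$, which satisfies $z_*u=zu$ for all $z\in\T$. Since $\Z_q$ is unramified, there are isomorphisms
$$I/I^2\cong\Z_q\otimes_{\Z_p}\Z_q\cong\Z_q^C,\qquad a([x]-1)\mapsto a\otimes x\mapsto(a\,\sigma^k(x))_{k\in C}.$$
The $k$-th coordinate of $\sigma^ru$ is $\sum_{x\neq 0}x^{p^k-p^r}$, which is $q-1$ for $k=r$ and $0$ otherwise. So the $\sigma^ru$ form a basis of $I/I^2$.

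Suppose $E(u)\in I^k$ with $k\geq 2$, and put $v=\sigma^{-1}E(u)/(p-p^k)\in I^k$. Then
$$E(u+v)\equiv E(u)+(p^k-p)\sigma v=0\mod I^{k+1}.$$
From $z_*u=zu$ and $\sigma(z)=z^p$, we get $z_*E(u)=z^pE(u)$, and so $z_*v=zv$. We may therefore replace $u$ by $u+v$ and repeat. The limit $u$ has $E(u)=0$, satisfies $z_*u=zu$, and has the original class modulo $I^2$. Take $u_r=\sigma^ru$.
\end{proof}

For $\ell=k+je$ with $k\in[0,e-1]$ and $j\geq 0$, let $\pi_\ell=\pi^kp^j$. Then
\be\label{split}\pi^jR=\bigoplus_{\ell=j}^{j+e-1}\pi_\ell\Z_q\quad\mbox{for every $j\geq 0$}.\ee
Let $A=\Z_q[[R^s]]$ and let $\mathbf e_1,\ldots,\mathbf e_s$ be the standard basis of $R^s$. Let $\iota_{i,\ell}:\Z_q[[\Z_q]]\to A$ be induced by $x\mapsto\pi_\ell x\mathbf e_i$, and set $u_{i,\ell,r}=\iota_{i,\ell}(u_r)$. Since $\iota_{i,\ell+e}=\iota_{i,\ell}\,p_*$, these elements satisfy \eqref{rel}. We write $M(u)\in A$ for the value of a monomial $M$ at them.

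By \eqref{split} and Lemma \ref{lem-coord}, $\Z_q[[\pi^jR\mathbf e_i]]$ is the power series ring in the $u_{i,\ell,r}$ with $\ell\in[j,j+e-1]$ and $r\in C$. Given $c\in\pi^jR$, write $[c\mathbf e_i]$ as a power series $\Phi$ in these elements. Applying $z_*$ gives
\be\label{expand}[zc\mathbf e_i]=\Phi\big((z^{p^r}u_{i,\ell,r})_{\ell\in[j,j+e-1],\,r\in C}\big)\quad\mbox{for all $z\in\T$}.\ee

The function $\cc$ enters through a zero-sum problem. The next lemma is essentially due to Sheats \cite{Sheats}, in the language of digit expansions. We include a short proof.

\begin{lemma}\label{lem-zs}
Let $\mathbf y\in\N_0^C$, and let $S$ be the sequence over $\Z/(q-1)\Z$ having $y_r$ terms equal to $p^r$ for each $r\in C$. The maximal number of disjoint nonempty zero-sum subsequences of $S$ is $\min_\rho\lfloor Z_\rho(\mathbf y)\rfloor$.
\end{lemma}

\begin{proof}
If $\mathbf y'$ describes a nonempty zero-sum subsequence, then every $Z_\rho(\mathbf y')$ is a positive integer. This gives the upper bound.

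Conversely, suppose $Z_\rho(\mathbf y)\geq k$ for all $\rho$, where $k\geq 1$ is an integer. We find $k$ such subsequences by induction on the length of $S$. If all $Z_\rho(\mathbf y)<k+1$, then \eqref{Zinv} gives $y_r>pk-(k+1)$, so $y_r\geq(p-1)k$ for all $r$. We then take $k$ copies of the zero-sum sequence in which every $p^r$ occurs $p-1$ times. Otherwise, choose $r$ with $Z_{r+1}(\mathbf y)$ maximal, so $Z_{r+1}(\mathbf y)\geq k+1$. Then $y_r\geq(p-1)(k+1)\geq p$. Replace $p$ terms equal to $p^r$ by their sum. This is a carry at $r$, so all $Z_\rho$ remain at least $k$. Apply the induction hypothesis to the shorter sequence and undo the replacement.
\end{proof}

Fix $n$. For $J\subseteq[1,n]$, let $\deg_J$ denote the total degree in the variables $X_j$ with $j\in J$. Define
$$\mathcal S_J\big(\phi(\mathbf x)\big)=\sum_{\mathbf x}\phi(\mathbf x)\prod_{j\in J}(-1)^{1-x_j},$$
where $x_j$ runs over $\{0,1\}$ for $j\in J$ and over $\T$ for $j\notin J$. A \emph{filling} of a monomial $M=\prod_{k=1}^LU_{i_k,\ell_k,r_k}$ consists of a set $J$ and monic monomials $P_1,\ldots,P_L$ in $X_1,\ldots,X_n$ with
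$$\deg P_k\leq d_{i_k}\quad\mbox{and}\quad\deg_JP_k\leq\ell_k.$$
Its \emph{value} is $\mathcal S_J\big(\prod_kP_k(\mathbf x)^{p^{r_k}}\big)$.

\begin{lemma}\label{lem-fill}
The value of every filling of $M$ is divisible by $q^{(n-\cc(M))^+}$, and some filling has value equal to a unit times $q^{(n-\cc(M))^+}$.
\end{lemma}

\begin{proof}
The value is a product of $n$ sums in one variable. A variable $X_j$ with $j\in J$ contributes $1$ if it occurs in some $P_k$, and $0$ otherwise. A variable with $j\notin J$ contributes $q$ if it does not occur, $q-1$ if its exponent is a positive multiple of $q-1$, and $0$ otherwise.

Give the $k$-th factor of $M$ a total of $d_{i_k}$ \emph{places}. Mark $\min\{d_{i_k},\ell_k\}$ of them, and label each of the others with $p^{r_k}$. There are $\alpha(M)$ marked places, and the labels form the sequence of Lemma \ref{lem-zs} for $\mathbf y(M)$. The fillings are obtained by putting a variable or $1$ in each place, with the variables indexed by $J$ confined to marked places.

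Consider a filling with nonzero value. At most $\alpha(M)$ variables occupy a marked place. Any other variable that occurs has its index outside $J$, so the labels of its places form a nonempty zero-sum subsequence. By Lemma \ref{lem-zs} and \eqref{cavg}, at most $\cc(M)$ variables occur. Each absent variable contributes $q$, which proves the first claim.

For the second, write $\min\{n,\cc(M)\}=n_1+n_2$ with $0\leq n_1\leq\alpha(M)$ and $0\leq n_2\leq\min_\rho\lfloor Z_\rho(\mathbf y(M))\rfloor$. Let $J=[1,n_1]$, and put each of $X_1,\ldots,X_{n_1}$ in a marked place. Choose $n_2$ disjoint nonempty zero-sum subsequences of labels, and fill the places of each with its own new variable. Put $1$ in all remaining places. The value is $(q-1)^{n_2}q^{n-n_1-n_2}$.
\end{proof}

Let $\mathfrak D_n$ be the ideal of $A$ generated by the sums $\sum_{\mathbf a\in\mathcal B}[\mathbf f(\mathbf a)]$, where $\mathcal B\subseteq R^n$ is any box and $\mathbf f=(f_1,\ldots,f_s)$ is any tuple of polynomials with $\deg f_i\leq d_i$.

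\begin{proposition}\label{prop-ideal}
The ideal $\mathfrak D_n$ is generated by the elements $q^{(n-\cc(M))^+}M(u)$, where $M$ runs over all monomials.
\end{proposition}

\begin{proof}
We first change generators. For finitely supported maps $\xi_j:R\to\Z$, the sum $\sum_{\mathbf a}\xi_1(a_1)\cdots\xi_n(a_n)[\mathbf f(\mathbf a)]$ is additive in each $\xi_j$. The indicator functions of complete residue systems generate the same additive group as
$$\mathbf 1_{\T}\quad\mbox{and the differences}\quad\mathbf 1_{\{a+\pi b\}}-\mathbf 1_{\{a\}}\quad\mbox{with $a,b\in R$}.$$
Indeed, changing one representative alters the indicator function by such a difference, every such difference arises in this way, and every residue system is reached from $\T$ by at most $q$ changes. The substitution $X_j\mapsto a+bX_j$ does not raise degrees, so we only need the difference with $a=0$ and $b=1$. Now replace $X_j$ by $\pi X_j$ in each coordinate where this difference is used. It follows that $\mathfrak D_n$ is generated by the elements $\mathcal S_J([\mathbf g(\mathbf x)])$, where $J\subseteq[1,n]$ and $\mathbf g=(g_1,\ldots,g_s)$ runs over all tuples of the form
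\be\label{admissible}g_i=\sum_{\deg P\leq d_i}c_{i,P}P\quad\mbox{with $c_{i,P}\in\pi^{\deg_JP}R$},\ee
the sum being over monic monomials $P$.

Take such a generator. We have $[\mathbf g(\mathbf x)]=\prod_{i,P}[P(\mathbf x)c_{i,P}\mathbf e_i]$, and $P(\mathbf x)\in\T$ for every $\mathbf x$ in the range of summation. Expand each factor by \eqref{expand} with $j=\deg_JP$, multiply out, and apply $\mathcal S_J$. The result is a convergent $\Z_q$-linear combination of elements $M(u)$, each multiplied by the value of a filling of $M$. Since ideals are closed, Lemma \ref{lem-fill} shows that $\mathfrak D_n$ is contained in the stated ideal.

Conversely, fix a filling of $M=\prod_{k=1}^LU_{i_k,\ell_k,r_k}$. Define a continuous $\Z_q$-multilinear map $\Psi:\Z_q[[\Z_q]]^L\to A$ by
$$\Psi(v_1,\ldots,v_L)=\mathcal S_J\Big(\prod_{k=1}^L\iota_{i_k,\ell_k}\big(P_k(\mathbf x)_*v_k\big)\Big).$$
For $z_1,\ldots,z_L\in\Z_q$, we have $\Psi([z_1],\ldots,[z_L])=\mathcal S_J([\mathbf g(\mathbf x)])$ with $\mathbf g=\sum_k\pi_{\ell_k}z_kP_k\mathbf e_{i_k}$. This tuple has the form \eqref{admissible}, so these values lie in $\mathfrak D_n$. By density and closedness, all values of $\Psi$ lie in $\mathfrak D_n$. By Lemma \ref{lem-coord}, $\Psi(u_{r_1},\ldots,u_{r_L})$ is $M(u)$ times the value of the filling. The second part of Lemma \ref{lem-fill} now gives the reverse inclusion.
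\end{proof}

The moduli and weights have played no role so far. They determine a quotient of $A$. Let $Y_{i,j}=[\pi^{m_i}\gamma_j\mathbf e_i]-1$, let $\mathfrak J_i=(Y_{i,1},\ldots,Y_{i,eh})\subseteq A$, and put
$$\overline A=A\big/(\mathfrak J_1^{t_1+1}+\ldots+\mathfrak J_s^{t_s+1}).$$
Since $\mathfrak J_i$ is generated by the augmentation ideal of $\Z_q[[\pi^{m_i}R\mathbf e_i]]$, it contains $u_{i,\ell,r}$ for every $\ell\geq m_i$.

Let $G=\bigoplus_i\pi^{m_i}R\mathbf e_i$, and let $\mathbf c=(c_1,\ldots,c_s)$ run over a set of representatives for $R^s/G$ that contains $\mathbf 0$. Then $A$ is free over $\Z_q[[G]]$ on the $[\mathbf c]$, and $\Z_q[[G]]$ is the power series ring in the $Y_{i,j}$. Hence $\overline A$ is a free $\Z_q$-module of rank $\prod_iq^{m_i}\binom{t_i+eh}{t_i}$, with basis
\be\label{basis}[\mathbf c]\prod_{i,j}Y_{i,j}^{\tau_{i,j}},\quad\mbox{where $\tau_i=(\tau_{i,j})_j\in\N_0^{eh}$ and $|\tau_i|\leq t_i$}.\ee

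\begin{lemma}\label{lem-N}
We have $N\equiv 0\bmod p^m$ for all systems in $n$ variables if and only if the image of $\mathfrak D_n$ in $\overline A$ lies in $p^m\overline A$.
\end{lemma}

\begin{proof}
Let $\mathbf b\in R^s$. The coefficient of \eqref{basis} in $[\mathbf b]$ is $\prod_i\binom{(b_i-c_i)/\pi^{m_i}}{\tau_i}$ if $\mathbf b\equiv\mathbf c\bmod G$, and is $0$ otherwise. So its coefficient in $\sum_{\mathbf a\in\mathcal B}[\mathbf f(\mathbf a)]$ is the number $N$ for the polynomials $f_i-c_i$ and the weights $\binom{x}{\tau_i}$. These weights span all weights of degree at most $t_i$, and the lemma follows.
\end{proof}

It remains to identify $\overline A$ with $\Lambda$. Call a monomial \emph{reduced} if, for every $i$, it has degree at most $p-1$ in each $U_{i,\ell,r}$ with $\ell<m_i$, has total degree at most $t_i$ in the $U_{i,\ell,r}$ with $\ell\in[m_i,m_i+e-1]$, and involves no $U_{i,\ell,r}$ with $\ell\geq m_i+e$. We consider four \emph{moves}, each of which replaces a factor of a monomial:
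$$\begin{array}{lll}
\mbox{(a) }U_{i,\ell,r}^p\to U_{i,\ell+e,r+1},\quad&\mbox{(b) }U_{i,\ell,r}^p\to U_{i,\ell,r+1},\quad&\mbox{for $\ell<m_i$;}\\[3pt]
\mbox{(c) }U_{i,\ell+e,r+1}\to U_{i,\ell,r}^p,\quad&\mbox{(d) }U_{i,\ell+e,r+1}\to U_{i,\ell,r+1},\quad&\mbox{for $\ell\geq m_i$.}
\end{array}$$
Moves (b) and (d) are called \emph{paid}, since they correspond to the term with coefficient $p$ in \eqref{rel}.

\begin{lemma}\label{lem-basis}
The map $U_{i,\ell,r}\mapsto u_{i,\ell,r}$ gives an isomorphism $\Lambda\to\overline A$, and the reduced monomials form a $\Z_q$-basis. If $\vp(M)<\infty$, then some chain of moves, at most $\vp(M)$ of them paid, leads from $M$ to a reduced monomial. If $t_i=0$, then no $U_{i,\ell,r}$ with $\ell\geq m_i$ occurs in such a chain.
\end{lemma}

\begin{proof}
Rewrite $M$ as follows, without collecting terms. First use \eqref{rel}, from left to right, to remove all variables with $\ell\geq m_i+e$. Then, for $\ell<m_i$, replace $U_{i,\ell,r}^p$ by $U_{i,\ell+e,r+1}-pU_{i,\ell,r+1}$ as long as possible. This lowers total degrees, so it terminates. Finally, delete the terms that have, for some $i$, degree more than $t_i$ in the $U_{i,\ell,r}$ with $\ell\geq m_i$.

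This expresses $M$ in $\Lambda$ as a sum of terms $\pm p^kM'$, where $M'$ is reduced and is reached from $M$ by a chain with $k$ paid moves. If $\vp(M)<\infty$, some term must have $k\leq\vp(M)$. No move lowers the total degree in the $U_{i,\ell,r}$ with $\ell\geq m_i$, which gives the last assertion.

The map $\Lambda\to\overline A$ is well defined. The ring $A$ is a power series ring in the $u_{i,\ell,r}$ with $\ell<e$, and these are nilpotent in the finite local ring $\overline A/p\overline A$. So the map is onto modulo $p$, and hence onto by Nakayama's Lemma. The reduced monomials span $\Lambda$, and their number is the rank of $\overline A$. Thus they form a basis and the map is an isomorphism.
\end{proof}

In particular, $\vp(M)$ is the least $p$-adic valuation of the integer coefficients obtained by carrying out this rewriting and collecting terms.

\begin{proof}[Proof of Theorem \ref{thm-exact}]
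The ring $\Lambda/p^m\Lambda$ is finite and local, so its maximal ideal $\mathfrak m$ is nilpotent. By \eqref{rel} and induction, $U_{i,\ell,r}\in\mathfrak m^{1+\lfloor\ell/e\rfloor}$. Hence only finitely many $M$ have $\vp(M)<m$.

By Proposition \ref{prop-ideal} and Lemmas \ref{lem-N} and \ref{lem-basis}, some system in $n$ variables has $N\not\equiv 0\bmod p^m$ if and only if
$$h\,(n-\cc(M))^++\vp(M)\leq m-1$$
for some $M$. This inequality holds exactly when $\vp(M)<m$ and $n\leq\cc(M)+\lfloor(m-1-\vp(M))/h\rfloor$.
\end{proof}

\section{Applications of the Exact Formula}

For upper bounds, we use the following immediate consequence of Theorem \ref{thm-exact}. Suppose $g:\N_0\to\Q$ is nondecreasing and $g(\nu+h)\geq g(\nu)+1$ for all $\nu$. Then
\be\label{upper}\cc(M)\leq\Sigma+g(\vp(M))\mbox{ whenever $\vp(M)<\infty$}\quad\Longrightarrow\quad\nn(m)\leq\Sigma+g(m-1).\ee
For lower bounds, we need monomials of small valuation. Put
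$$Q_{i,\ell}=\prod_{r\in C}U_{i,\ell,r}^{p-1}\quad\mbox{and}\quad Q=\prod_{i=1}^s\prod_{\ell<m_i}Q_{i,\ell}.$$
Note that $\cc_\rho(Q_{i,\ell})=\varepsilon_\ell(d_i)$ for every $\rho$. When all $t_i=0$, the reduced monomials are the divisors of $Q$.

Call $\beta\in\N_0^C$ \emph{balanced} if its entries differ by at most $1$, and let $|\beta|=\sum_r\beta_r$. For such $\beta$ and an index $i$ with $m_i\geq 1$, let $Q[i,\beta]$ be obtained from $Q$ by changing the exponent of each $U_{i,m_i-1,r}$ to $p-1+p\beta_{r+1}-\beta_r$. These exponents are nonnegative because $\beta$ is balanced.

\begin{lemma}\label{lem-val}
Suppose all $t_i=0$. If $M$ can be turned into $Q[i,\beta]$ by moves of type (a), then $\vp(M)\leq|\beta|$.
\end{lemma}

\begin{proof}
In $\Lambda$, we have $U_{i,m_i-1,r}^p=-pU_{i,m_i-1,r+1}$. The exponent vector $\mathbf k$ of these variables in $Q[i,\beta]$ has $Z_r(\mathbf k)=1+\beta_r$, by \eqref{Zinv}. Each use of the relation is a carry and leaves $\mathbf k$ nonzero, so the $Z_r(\mathbf k)$ remain positive integers. The process stops when all $k_r\leq p-1$, which forces $Z_r(\mathbf k)=1$ and $k_r=p-1$ for all $r$. So there are exactly $|\beta|$ carries, and $Q[i,\beta]=(-p)^{|\beta|}Q$ in $\Lambda$.

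Assign the \emph{size} $p-1$ to $p$. For any index $i'$ and $\ell<m_{i'}$, assign the size $p^{-j}$ to $U_{i',\ell,r}$, where $j=\lfloor(m_{i'}-1-\ell)/e\rfloor$. Extend sizes additively to products. If $j=0$, the two sides of $U_{i',\ell,r}^p=-pU_{i',\ell,r+1}$ have equal size. If $j>0$, then in $U_{i',\ell,r}^p=U_{i',\ell+e,r+1}-pU_{i',\ell,r+1}$ the first term on the right has the size of the left side, and the second has strictly larger size.

It follows that $M$ is $(-p)^{|\beta|}Q$ plus terms $\pm p^kM'$ of strictly larger size, and that these sizes stay larger when the terms are rewritten in the reduced basis. Such a term with $M'=Q$ has $k>|\beta|$. So the coefficient of $Q$ in $M$ has valuation exactly $|\beta|$.
\end{proof}

For each pair $(i,\ell)$, choose $j=j(i,\ell)$ attaining the maximum that defines $\delta_\ell(d_i)$ in \eqref{delta}. Let $M^\downarrow$ be obtained from $M$ by replacing each $U_{i,\ell,r}$ with $U_{i,\ell-je,r-j}^{p^j}$. Then
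\be\label{down}M^\downarrow\equiv M\bmod p\Lambda\quad\mbox{and}\quad\cc_\rho(Q_{i,\ell}^\downarrow)=\delta_\ell(d_i)\quad\mbox{for all $\rho$}.\ee

\begin{proposition}\label{prop-lower}
Suppose all $t_i=0$ and all $m_i\geq 1$. Fix $i$, let $j=j(i,m_i-1)$, and let $c=\min\{d_i,\,m_i-1-je\}$. Then
$$\nn(m)\geq\Sigma+p^j\Big((p-1)c(m-1)+(d_i-c)\Big\lfloor\frac{m-1}{h}\Big\rfloor\Big).$$
\end{proposition}

\begin{proof}
Take a balanced $\beta$ with $|\beta|=m-1$, so $\min_r\beta_r=\lfloor(m-1)/h\rfloor$, and let $M=Q[i,\beta]^\downarrow$. Lemma \ref{lem-val} gives $\vp(M)<m$. By \eqref{Zinv}, \eqref{cavg} and \eqref{down},
$$\cc_\rho(M)=\Sigma+p^j\big((p-1)c|\beta|+(d_i-c)\beta_{\rho+j}\big).$$
Now apply Theorem \ref{thm-exact}.
\end{proof}

We can now prove the closed bound.

\begin{proof}[Proof of Theorem \ref{thm-main}]
For a given $i$, write $\varepsilon_\ell=\varepsilon_\ell(d_i)$ and $\delta_\ell=\delta_\ell(d_i)$. Both are nondecreasing in $\ell$, and $\delta_{\ell+e}=\max\{\varepsilon_{\ell+e},p\delta_\ell\}$ for $\ell\geq 0$. For $\ell\geq e$, we have $\varepsilon_{\ell+e}\leq 2\varepsilon_\ell$, and hence $\delta_{\ell+e}=p\delta_\ell$.

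Let $\omega_i=\delta_{m_i+2e-1}/p$, so $\omega_i\geq\delta_{m_i+e-1}$. Give $U_{i,\ell,r}$ the \emph{height}
$$D_\ell=\begin{cases}\delta_\ell&\mbox{if $\ell<m_i$,}\\ \max\{\omega_i,\varepsilon_\ell\}&\mbox{if $\ell\geq m_i$,}\end{cases}$$
and extend heights additively to monomials. Since $D_\ell\geq\varepsilon_\ell$, \eqref{cavg} shows that $M$ has height at least $H\cc(M)$. Since $D_\ell=\omega_i$ for $\ell\in[m_i,m_i+e-1]$, a reduced monomial has height at most $H\Sigma$. We examine the four moves.

Move (a) does not lower the height, as $D_{\ell+e}\geq\delta_{\ell+e}\geq pD_\ell$ for $\ell<m_i$.

Move (b) lowers it by $(p-1)\delta_\ell\leq(p-1)\Delta\leq H\lambda$.

Move (c) does not lower it. To see this, we need $\varepsilon_{\ell+e}\leq pD_\ell$ for $\ell\geq m_i$. If $\ell<m_i+e$, then $\varepsilon_{\ell+e}\leq\delta_{m_i+2e-1}=p\omega_i$. Otherwise $\ell\geq e$, and $\varepsilon_{\ell+e}\leq 2\varepsilon_\ell$.

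Move (d) lowers it by at most $\varepsilon_{\ell+e}-\varepsilon_\ell\leq e(H-1)$. In a chain ending at a reduced monomial, this move occurs only if $t_i>0$, and then $e(H-1)\leq H\lambda$.

Lemma \ref{lem-basis} therefore gives $\cc(M)\leq\Sigma+\lambda\vp(M)$. Since $h\lambda\geq 1$, \eqref{upper} yields $\nn(m)\leq\Sigma+(m-1)\lambda$.

For the equality in (i) and (ii), apply Proposition \ref{prop-lower} to an index $i$ with $\delta_{m_i-1}(d_i)=\Delta$, so that $\Delta=p^j(Hc+d_i-c)$. If $h\mid m-1$ or $c=d_i$, the resulting lower bound is $\Sigma+(m-1)\Delta/h$. This proves (i). In (ii), we may then assume $h\geq 2$, and we take $m_i$ maximal, so $m_i\geq 2$. As $\varepsilon_e(1)=H\geq p=p\varepsilon_0(1)$, we can choose $j$ with $m_i-1-je\geq 1$. Then $c=1=d_i$, as required.

In (iii), the monomial $M=Q\prod_iQ_{i,m_i+e-1}^{t_i/H}$ is reduced, so $\vp(M^\downarrow)=0$ by \eqref{down}. Since $m_i\geq 1$, we have $\omega_i=\delta_{m_i+e-1}(d_i)$, and \eqref{down} gives $\cc(M^\downarrow)=\Sigma$. Thus $\nn(1)\geq\Sigma$.
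\end{proof}

Over $\Z_p$, the ring $\Lambda$ needs only one generator for each congruence.

\begin{proof}[Proof of Theorem \ref{thm-Z}]
Here $e=h=1$. We drop the index $r$ and write $U_i=U_{i,0}$. By \eqref{rel}, $U_{i,\ell}=F_\ell(U_i)$. Since $F_\ell$ divides $F_{\ell+1}$, we have
$$\Lambda=\Z_p[U_1,\ldots,U_s]\big/\big(F_{m_1}(U_1)^{t_1+1},\ldots,F_{m_s}(U_s)^{t_s+1}\big).$$

We first study $\kappa_i$. If $m_i=0$, then $\kappa_i(\mu)=t_i$. If $m_i\geq 1$, apply the identity
$$F_j^{-a}=\sum_{\nu_j\geq 0}\binom{-a}{\nu_j}p^{\nu_j}F_{j-1}^{-pa-(p-1)\nu_j}$$
for $j=m_i,\ldots,1$ in turn, starting with $a=t_i+1$. This writes $F_{m_i}^{-t_i-1}$ as a sum of terms indexed by $(\nu_1,\ldots,\nu_{m_i})$. Each term is an integer multiple of
$$\binom{t_i+\nu_{m_i}}{\nu_{m_i}}p^{\nu_1+\ldots+\nu_{m_i}}X^{-k-1},\quad\mbox{where }k=(t_i+1)p^{m_i}-1+(p-1)\sum_{j=1}^{m_i}p^{j-1}\nu_j.$$
Define $\mu^*\leq\mu$ as in (i). A term that is nonzero modulo $p^{\mu+1}$ has $\nu_{m_i}\leq\mu^*$ and $\sum_j\nu_j\leq\mu$. Hence $\kappa_i(\mu)$ exists and
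\be\label{kappa}\kappa_i(\mu)\leq(t_i+1)p^{m_i}-1+(p-1)\big(\mu^*p^{m_i-1}+(\mu-\mu^*)\lfloor p^{m_i-2}\rfloor\big).\ee
If $m_i=1$ or $\mu^*=\mu$, then the only such term that can reach this bound has $\nu_{m_i}=\mu^*$ and all other $\nu_j=0$. Its coefficient is $\pm\binom{t_i+\mu^*}{\mu^*}p^{\mu^*}\not\equiv 0\bmod p^{\mu+1}$. So equality holds in \eqref{kappa} in these cases, which proves (i).

Next we show that, in Theorem \ref{thm-exact}, only monomials in $U_1,\ldots,U_s$ are needed. From $F_{\ell+1}=F_\ell(F_\ell^{p-1}+p)$ and induction, $F_\ell$ is a sum of terms $p^bX^k$ with $k\geq 1$ and $b+\frac{k-1}{p-1}\geq\ell$. Each of them satisfies
$$b+\cc_0(U_i^k)=b+\frac{kd_i}{p-1}\geq\ell+\frac{d_i}{p-1}\geq\cc_0(U_{i,\ell}).$$
So any monomial $M$ is a sum of terms $p^bM'$ with $M'=\prod_iU_i^{k_i}$ and $\cc(M)\leq b+\cc(M')$. If $\vp(M)<m$, one of these terms has $b+\vp(M')\leq\vp(M)$. Then $\vp(M')<m$ and $\cc(M)-\vp(M)\leq\cc(M')-\vp(M')$, as needed.

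Since $\Lambda$ is a tensor product of free $\Z_p$-modules, $\vp(M')=\sum_i\vp(U_i^{k_i})$. Let $B$ be the remainder of $X^k$ on division by the monic polynomial $F=F_{m_i}^{t_i+1}$. Then $B/F$ is the part of $X^k/F$ with negative exponents, and $p^{\mu+1}$ divides $B$ exactly when it divides $B/F$. Hence $\vp(U_i^k)\leq\mu$ if and only if $k\leq\kappa_i(\mu)$. The formula for $\nn(m)$ now follows from Theorem \ref{thm-exact}.

For (ii), we have $F_{m_i}\equiv X^{p^{m_i}}\bmod p$, so $F_{m_i}^{t_i+1}\equiv X^{(t_i+1)p^{m_i}}\bmod p^m$. Thus $\kappa_i(\mu)=(t_i+1)p^{m_i}-1$ for all $\mu\leq m-1$, and the maximum is attained at $\mu_0=m-1$.

For (iii), \eqref{kappa} bounds the entry of the maximum indexed by $(\mu_0,\ldots,\mu_s)$ by
$$\lfloor\Sigma\rfloor+\mu_0+\sum_{i=1}^sd_i\big(\mu_i^*p^{m_i-1}+(\mu_i-\mu_i^*)\lfloor p^{m_i-2}\rfloor\big).$$
This is at most $\lfloor\Sigma\rfloor+(m-1)\Delta$, which is the upper bound for $\nn(m)$ given by Theorem \ref{thm-Gr}. The two are equal exactly when $\mu_0=0$, $\mu_i=0$ for $i\notin I$, and $\mu_i^*=\mu_i$ for $i\in I$. In that case, \eqref{kappa} is an equality for every $i$. Finally, $\mu_i^*=\mu_i$ means that $p\nmid\binom{t_i+\mu_i}{\mu_i}$.
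\end{proof}

The proof of Theorem \ref{thm-main} bounded $\cc(M)$ by the average of the $\cc_\rho(M)$. The two remaining results come from favoring a well chosen $\rho$.

\begin{proof}[Proof of Theorem \ref{thm-ff}]
Since $m_i\leq e$, the double sum in the statement is $\Sigma$, and $\cc_\rho(Q)=\Sigma$ for every $\rho$. Let $\nu=\vp(M)<\infty$ and take a chain from Lemma \ref{lem-basis}. It involves no variable with $\ell\geq m_i$, so it consists of at most $\nu$ moves $U_{i,\ell,r}^p\to U_{i,\ell,r+1}$. Choose $\rho$ so that at most $\lfloor\nu/h\rfloor$ of them have $r+1=\rho$.

For such a move, let $c'=\min\{d_i,\ell\}\leq c$. If $r+1\neq\rho$, the move lowers $\cc_\rho$ by $(p-1)c'\leq(p-1)c$. If $r+1=\rho$, it lowers $\cc_\rho$ by $(p-2)c'+d_i\leq(p-1)c+(d-c)$. The chain ends at a divisor of $Q$, so
$$\cc(M)\leq\cc_\rho(M)\leq\Sigma+(p-1)c\nu+(d-c)\lfloor\nu/h\rfloor.$$
The upper bound follows from \eqref{upper}. The equality statement follows from Proposition \ref{prop-lower}, where now $j=0$.
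\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Zq}]
We drop the index $i$ and write $d=d_1$ and $B=p^{m_1-1}$. Let $\nu=\vp(M)<\infty$ and take a chain from Lemma \ref{lem-basis}. It uses only moves (a) and (b). Choose $\rho_0$ so that at most $\lfloor\nu/h\rfloor$ of the moves $U_{\ell,r}^p\to U_{\ell,r+1}$ have $r+1-\ell=\rho_0$. Put $\theta_{\rho_0}=(d-h+1)/d$, and $\theta_\rho=1/d$ for $\rho\neq\rho_0$. These numbers have sum $1$ and are all at least $1/d$.

Define $\eta_r>0$ by the identity $\sum_\rho\theta_\rho Z_\rho(\mathbf y)=\sum_r\eta_ry_r$. By \eqref{Zinv}, we have $p\eta_{r-1}-\eta_r=\theta_r$, and so $\sum_r\eta_r=\frac1{p-1}$. This time, give $U_{\ell,r}$ the height $p^\ell d\,\eta_{r-\ell}$. Then
$$p^\ell d\,\eta_{r-\ell}=d\eta_r+d\sum_{j=0}^{\ell-1}p^j\theta_{r-j}\geq d\eta_r+\ell\geq\sum_\rho\theta_\rho\cc_\rho(U_{\ell,r}),$$
so $M$ has height at least $\cc(M)$. The height of $Q$ is $\Sigma$. Move (a) preserves the height, and move (b) lowers it by $p^\ell d\,\theta_{r+1-\ell}\leq Bd\,\theta_{r+1-\ell}$. Therefore
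$$\cc(M)\leq\Sigma+B\big(\nu+(d-h)\lfloor\nu/h\rfloor\big),$$
and \eqref{upper} gives $\nn(m)\leq\Sigma+b\Delta+aB$.

For the lower bound, choose $\chi\in\{0,1\}^C$ with $a$ entries equal to $1$, and let $\beta_r=b+\chi_r$. Then $\beta$ is balanced and $|\beta|=m-1$. Put
$$M=\prod_{r\in C}U_{0,r}^{k_r}\,U_{1,r}^{B\chi_r},\quad\mbox{where }k_r=pB-1+B\big((p-1)b-\chi_r\big)\geq 0.$$
For fixed $r$, moves of type (a) perform base $p$ carrying on the exponents of $U_{0,r},U_{1,r+1},\ldots,U_{m_1-1,r+m_1-1}$. These exponents represent the integer
$$k_r+pB\chi_{r+1}=(B-1)+B(p-1+p\beta_{r+1}-\beta_r).$$
So such moves turn $M$ into $Q[1,\beta']$ for a cyclic shift $\beta'$ of $\beta$, and Lemma \ref{lem-val} gives $\vp(M)<m$. Finally, $\alpha(M)=aB$ and
$$y_r(M)=dk_r+(d-1)B\chi_r=(p-1)(\Sigma+b\Delta)-B\chi_r.$$
Hence $\cc_\rho(M)\geq\Sigma+b\Delta+aB-\frac{B}{p-1}$ for every $\rho$, and Theorem \ref{thm-exact} completes the proof.
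\end{proof}

\end{document}
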